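\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\srt}{\mathsf{SORT}}
\newcommand{\poly}{\mathsf{poly}}

\title{Sparse and Light Spanners in Linear Time\\ via Trees with Many Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a connected weighted graph with $n$ vertices and $m$ edges, an integer $k\ge1$, and $0<\eps<1$. Le and Solomon (SODA 2022) showed that a $(2k-1)(1+\eps)$-spanner whose sparsity and lightness are both $O(n^{1/k}\poly(1/\eps))$ can be computed deterministically in nearly linear time. Their proof extends an intricate clustering framework. We give a short, self-contained proof through one algorithm with the following guarantees, where $\mu_\eps=\log(2/\eps)/\eps$.
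\begin{itemize}
\item The spanner has sparsity $O(n^{1/k}\mu_\eps)$ and lightness $O(n^{1/k}\mu_\eps/\eps)$.
\item The running time is $O(m\alpha(m,n)\mu_\eps+\srt(m))$ on a pointer machine and $O(m+n\mu_\eps)$ on a Word RAM. The second bound removes the inverse-Ackermann factor from their theorem.
\end{itemize}
The algorithm maintains an unweighted tree that stays close to every vertex. It pays for new spanner edges by rewiring this tree to have many leaves and cutting the leaves off.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E,w)$ is a connected undirected graph with positive edge weights, $n\ge 2$ vertices and $m$ edges. A spanning subgraph $H$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$. Its \emph{sparsity} is $|E(H)|/(n-1)$, and its \emph{lightness} is $w(H)$ divided by the weight of a minimum spanning tree (MST) of $G$. Under Erd\H{o}s' girth conjecture, stretch below $2k+1$ forces both to be $\Omega(n^{1/k})$ on some graphs. We first recall how fast this bound can be attained; see also Table~\ref{tab}.

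\paragraph{Sparse spanners.}
The greedy algorithm~\cite{ADDJS93} has stretch $2k-1$ and sparsity $O(n^{1/k})$, but it is slow. Halperin and Zwick~\cite{HZ96} obtained these bounds in linear time for unweighted graphs. Fast algorithms for weighted graphs lost a factor of $k$~\cite{BS07} or $\log k$~\cite{MPVX15,EN18,ADFSW19} in the sparsity, until Le and Solomon~\cite[Theorem~1.1]{LS22} removed the loss for stretch $(2k-1)(1+\eps)$.

\paragraph{Light spanners.}
Chechik and Wulff-Nilsen~\cite{CW18} proved that stretch $(2k-1)(1+\eps)$ is possible with lightness $O(n^{1/k}\poly(1/\eps))$. The greedy spanner inherits this bound~\cite{FS20}. Bodwin~\cite{Bod25} later analyzed it directly by counting paths, which gives a second existence proof but no faster algorithm. Nearly linear time was reached by the framework of Le and Solomon~\cite{LS21,LS23}. The main result of~\cite{LS22}, its Theorem~1.2, modifies the clustering inside that framework to bound sparsity and lightness together. To our knowledge this is the only proof of that theorem in the literature.

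\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
\toprule
\bf Sparsity & \bf Lightness & \bf Time & \bf Ref\\
\midrule
$O(n^{1/k})$ & $O(n^{1/k})$ & polynomial & \cite{CW18}\\
$O(n^{1/k})$ & $O(n^{1/k})$ & $O(m(n^{1+1/k}+n\log n))$ & \cite{FS20,Bod25}\\
\midrule
$O(kn^{1/k})$ & $O(kn^{1/k})$ & $O(km+n\log n)$ & \cite{ES16}\\
$O(n^{1/k}\log k)$ & $O(n^{1/k}\log k)$ & $O(m+n\log n)$ & \cite{ADFSW19}\\
--- & $O(n^{1/k})$ & $O(m\alpha(m,n))$ & \cite{LS21}\\
$O(n^{1/k})$ & --- & $O(m)$ & \cite{LS22}\\
$O(n^{1/k})$ & $O(n^{1/k})$ & $O(m\alpha(m,n))$ & \cite{LS22}\\
\midrule
$O(n^{1/k})$ & $O(n^{1/k})$ & $O(m)$ & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Constructions with stretch $(2k-1)(1+\eps)$ for fixed $\eps$, with times as reported by their authors. The last three rows refer to the Word RAM.}
\label{tab}
\end{table}

\begin{question}
Is there a short, direct argument that gives sparsity and lightness $O(n^{1/k}\poly(1/\eps))$ in (nearly) linear time?
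\end{question}

We give such an argument. Below, $\alpha$ is the inverse-Ackermann function, $\srt(m)$ is the cost of sorting $m$ integers, and $\mu_\eps=\log(2/\eps)/\eps$.

\begin{theorem}\label{thm:main}
Given $G$, an integer $k\ge1$ and $0<\eps<1$, a deterministic algorithm computes a $(2k-1)(1+\eps)$-spanner of $G$ with sparsity $O(n^{1/k}\mu_\eps)$ and lightness $O(n^{1/k}\mu_\eps/\eps)$. Its running time is
\begin{itemize}[noitemsep]
\item $O(m\alpha(m,n)\mu_\eps+\srt(m))$ on a pointer machine, and
\item $O(m+n\mu_\eps)$ on a Word RAM.
\end{itemize}
\end{theorem}

This contains both Theorems~1.1 and~1.2 of~\cite{LS22}, and it improves the Word RAM time of the latter. The only results we use without proof concern sorting, minimum spanning trees and \textsc{Union-Find}. We do not try to match the sharper lightness bound $O(n^{1/k}/\eps)$ that is known for the greedy spanner~\cite{LS23,Bod25}.

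\subsection{Technical Highlights}

Fast constructions handle one weight scale at a time. For edges of weight about $L$, they contract clusters of diameter $O(\eps L)$ and compute an unweighted spanner of the contracted graph. If $W$ is the MST weight, there are $O(W/(\eps L))$ clusters, so a single scale is affordable. The difficulty is to avoid paying this price at each of $\log n$ scales.

In~\cite{CW18,LS21,LS22} the price is charged to the drop of a potential, roughly the sum of the cluster diameters. To force a drop, \cite{LS21,LS22} form clusters in five steps, in a graph with weights on both nodes and edges. High-degree nodes, branching nodes, long paths, ends of paths and a degenerate case are treated separately. For sparsity, \cite{LS22} redesigns two of the steps so that a second quantity drops as well. Three observations let us dispense with all of this.

\begin{enumerate}
\item \emph{The potential can be the length of one tree.} We keep a tree, the \emph{skeleton}, that passes within $O(\eps L)$ of every vertex, and cut it into pieces of length $\Theta(L)$. An edge between equal or adjacent pieces already has constant stretch. If the other edges touch $a$ pieces, then the graph of pieces has a spanning tree with $\Omega(a)$ leaves. Switching to that tree adds at most $a$ edges of weight $L$. The leaf pieces can then be deleted, since the next scale tolerates a larger distance to the skeleton. For a suitable piece length, the net gain is $\Omega(aL)$.
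\item \emph{No edge needs both a size and a weight analysis.} Split the edges at weight about $W/(\eps n)$. Below this threshold a bound on size gives a bound on weight, and above it the converse holds.
\item \emph{Heavy edges need no data structure.} It suffices to track evenly spaced points of an Euler tour of the MST, and their number falls geometrically with the scale.
\end{enumerate}

Much of the surrounding scheme is borrowed. Well-separated weight classes come from~\cite{MPVX15,EN18,ADFSW19}. The weight threshold, the intervals of a tour, and the geometric sum that handles constant $k$ come from~\cite{CDNS92,ES16}. Section~\ref{sec:sparse} is the MST-clustering of~\cite{LS22}, with a parity rule in place of greedy star selection. Charging to a potential bounded by the MST weight follows~\cite{CW18,BLW17,LS21}, and shortening a tree by swapping in spanner edges is familiar from Euclidean lightness proofs~\cite{DNS95}. Spanning trees with many leaves are classical: constants better than that of Lemma~\ref{lm:leaves} are known~\cite{KW91,Kar12}, and our proof of it uses a leafy forest in the spirit of Lu and Ravi~\cite{LR98}. Cutting a tree into balanced pieces and thinning it by depth are folklore. Our main contribution is the use of these tree operations to maintain the skeleton.

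\section{Preliminaries}\label{sec:prelim}

Let $q$ be the least power of two with $q\ge16/\eps$, and put
\[
\lambda=128q,\qquad \mu=q\log_2\lambda=O(\mu_\eps),\qquad t=(2k-1)(1+12/q).
\]
A subgraph $H$ \emph{serves} an edge $(u,v)$ if $d_H(u,v)\le t\cdot w(u,v)$. A subgraph that serves all edges is a $t$-spanner.

\paragraph{Models and tools.}
As in~\cite{LS22}, the pointer machine performs arithmetic on data, and finding the index of the weight range that contains a given weight takes constant time. The Word RAM has words of $b\ge\log n$ bits, each weight and $q$ fit in a word, and the usual instructions, including multiplication, are available.\footnote{A footnote of~\cite{LS22} lists an instruction set without multiplication. The Word RAM algorithms there call the structures of Fredman and Willard, which do multiply, so we use the standard instruction set.} We use the following deterministic results.
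\begin{itemize}[noitemsep]
\item On a pointer machine, $O(m)$ \textsc{Union-Find} operations on $n$ elements take $O(m\alpha(m,n))$ time~\cite{Tar75}. On a Word RAM, $p$ operations take $O(p+n)$ time if all unions are along edges of a tree given in advance~\cite{GT85}.
\item On a Word RAM, an MST can be found in $O(m)$ time~\cite{FW94}, and the leading bit of a word in $O(1)$ time~\cite{FW93}. A set of $O(b)$ words supports insertions and rank queries in $O(1)$ time each~\cite{PT14}.
\end{itemize}

\paragraph{Weight classes.}
Round each weight up to the nearest number $c\cdot2^j$ with integers $j$ and $q\le c<2q$. Weights grow by a factor of at most $1+1/q$, and $(1+1/q)(1+12/q)\le1+\eps$. It therefore suffices to find a sparse and light $t$-spanner for the rounded weights, which $w$ denotes from now on.

The \emph{index} of the weight $c\cdot2^j$ is $qj+c$, and the \emph{class} of an edge is the index of its weight modulo $\mu$. Indices increase with the weight, and adding $\mu$ to an index multiplies the weight by $\lambda$. So there are $\mu$ classes, and the ratio of any two weights in a class is a power of $\lambda$.

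We sort $E$ by weight and split it into sorted classes. On a pointer machine this takes two integer sorts. On a Word RAM the exponent $j$ takes $O(b)$ values, so we rank the exponents and radix sort in $O(m+\mu)$ time. We then compute an MST $T$, by Kruskal's algorithm on a pointer machine and by~\cite{FW94} on a Word RAM, and put $W=w(T)$. All of this fits within the time bounds of Theorem~\ref{thm:main}.

\paragraph{Edges of one weight.}
The next lemma is the algorithm of Halperin and Zwick~\cite{HZ96}, run on a contracted graph.

\begin{lemma}\label{lm:level}
Let $H$ be a subgraph of $G$ and let $X$ be a set of edges of weight $L$. Suppose that each vertex incident to $X$ has a label, and that vertices with equal labels are within distance $6L/q$ in $H$. Let $s\le n$ be the number of labels that appear on edges of $X$ whose two labels differ. In $O(|X|)$ time one can add $O(s^{1+1/k})$ edges of $X$ to $H$ so that $H$ serves $X$.
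\end{lemma}
\begin{proof}
Edges whose two labels agree are already served. The others, if any, form a multigraph on $s$ labels. Let $\beta$ be the least power of two with $\beta^k\ge s$. While labels remain, pick one, and let $B_j$ be the ball of $j$ hops around it in the remaining multigraph. Find the least $j$ with $|B_{j+1}|\le\beta|B_j|$. We have $j\le k-1$, since otherwise $|B_k|>\beta^k\ge s$. Add the edges of a breadth-first tree of $B_{j+1}$ to $H$, and delete $B_j$.

A round adds at most $\beta|B_j|$ edges and scans only the adjacency lists of the labels it deletes. This gives the size and time bounds. For the stretch, take an edge and the first round that deletes one of its labels. That label is in $B_j$ and the other is in $B_{j+1}$, so the added tree joins them by at most $2k-1$ edges. Filling the at most $2k$ gaps between equally labeled vertices gives a walk in $H$ of length at most $(2k-1)L+12kL/q\le tL$.
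\end{proof}

\section{Sparse Spanners in (Nearly) Linear Time}\label{sec:sparse}

This section bounds only the number of edges. We will apply it to the edges of small weight.

\begin{lemma}\label{lm:sparse}
Let $X$ be a subset of one class. One can select $O(n^{1+1/k})$ edges of $X$ that together with $T$ serve $X$. This takes $O(|X|+n)$ elementary steps and \textsc{Union-Find} operations, and all unions are along edges of $T$.
\end{lemma}
\begin{proof}
Let $L_0<L_1<\cdots$ be the weights occurring in $X$, so that $L_{i+1}\ge\lambda L_i$, and let $X_i$ consist of the edges of $X$ of weight $L_i$. Start with $H=T$. We maintain a partition of $V$ into \emph{clusters}, initially singletons. At the start of level $i$, each cluster induces a subtree of $T$ of diameter at most $L_i/q$. Let $F_i$ be the set of edges of $T$ of weight at most $L_i$ that join different clusters at this moment.

\emph{Serving $X_i$.} Apply Lemma~\ref{lm:level} with the clusters as labels. Suppose that $(u,v)\in X_i$ joins two different clusters. As $T$ is an MST, all edges of its $u$--$v$ path weigh at most $L_i$. Both clusters are therefore incident to $F_i$. Hence $s\le2|F_i|$, and we add $O(n^{1/k}|F_i|)$ edges.

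\emph{Merging clusters.} The edges of $F_i$ form a forest on the clusters they touch. Root its trees, and split $F_i$ in two by the parity of the depth of an edge's upper end. Each part is a disjoint union of stars. Merge clusters along the edges of the larger part. The new clusters have diameter at most $3L_i/q+2L_i\le L_{i+1}/q$, as required.

Level $i$ performs at least $|F_i|/2$ unions, so $\sum_i|F_i|\le2n$, and the size bound follows. The set $F_{i+1}$ consists of the unused part of $F_i$ and the next edges in the sorted list of $T$. Level $i$ thus takes $O(|X_i|+|F_i|)$ steps and operations.
\end{proof}

\section{Sparse and Light Spanners}\label{sec:light}

Call an edge \emph{light} if its weight is at most $qW/n$, and \emph{heavy} if its weight lies in $(qW/n,W]$. Any other edge weighs more than $W$ and is served by $T$.

\begin{lemma}\label{lm:heavy}
Let $X$ be the set of heavy edges of one class. In $O(|X|+n)$ time, in either model, one can select edges of $X$ of total weight $O(qn^{1/k}W)$ that together with $T$ serve $X$.
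\end{lemma}

Section~\ref{sec:construction} proves this lemma using two operations on trees, and Section~\ref{sec:thm} deduces the theorem.

\subsection{The construction for heavy edges}\label{sec:construction}

The next two lemmas concern unweighted trees, and distances in them count edges. The first is the core of the argument. Its proof is deferred to Section~\ref{sec:shorten}.

\begin{lemma}[Shortening]\label{lm:shorten}
Let $S$ be a tree with $N$ edges, let $Z$ be a list of pairs of its nodes, called \emph{chords}, and let $\ell\ge1$ be an integer. For $Y\subseteq Z$, let $S+Y$ be obtained from $S$ by joining the ends of each chord of $Y$ with a new path of $\ell$ edges.

In $O(N+|Z|+1)$ time one can declare each chord \emph{near} or \emph{far}, and compute an integer $a\ge0$, a set $Y$ of at most $a$ chords, and a subtree $S'$ of $S+Y$, such that:
\begin{enumerate}[noitemsep,label=(\arabic*)]
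\item The ends of a near chord are within distance $64\ell$ in $S$.
\item The far chords have at most $32\ell a$ distinct ends.
\item $S'$ has at most $N-\ell a$ edges.
\item Each node of $S$ receives a pointer to a node of $S'$ within distance $33\ell$ in $S+Y$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Coarsening]\label{lm:coarsen}
Given a tree $S'$ with $N'$ edges, one can compute in $O(N'+\lambda)$ time a tree $S''$ on a subset of its nodes, with at most $N'/\lambda$ edges, and a pointer from each node of $S'$ to a node of $S''$. Each pointer and each edge of $S''$ joins nodes within distance $\lambda$ in $S'$.
\end{lemma}
\begin{proof}
Root $S'$. Among the depths of the $N'$ non-root nodes, some residue modulo $\lambda$ occurs at most $N'/\lambda$ times. Keep the root and the nodes with this residue. Every non-root node has a kept proper ancestor at most $\lambda$ steps above it. Join each kept non-root node to the nearest such ancestor. Kept nodes point to themselves, and all others point to their nearest kept ancestor.
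\end{proof}

We now prove Lemma~\ref{lm:heavy}, assuming $X\ne\emptyset$. Let $L_0$ be the least weight in $X$, and put
\[
L_i=\lambda^iL_0,\qquad r_i=L_i/q,\qquad n_i=W/r_i,\qquad \ell=2q.
\]
Let $X_i$ be the possibly empty set of edges of $X$ of weight $L_i$. We start with $H=T$ and process the levels $i=0,1,\dots$ for which $L_i\le W$. Since $L_0>qW/n$, these levels satisfy
\begin{equation}\label{eq:ni}
q\le n_i\le n/\lambda^i.
\end{equation}

\paragraph{The skeleton.}
Regard each edge $e$ of $H$ as a segment of length $w(e)$. This extends $d_H$ to points inside edges without changing distances between vertices. Let $\gamma:[0,2W]\to T$ be an Euler tour of $T$ at unit speed, and let $\tau(v)$ be the time of its first visit to the vertex $v$. The \emph{level-$i$ marks} are the multiples of $r_i$ in $[0,2W]$. Every level-$(i+1)$ mark is also a level-$i$ mark.

At the start of level $i$ we have an unweighted tree $S_i$, the \emph{skeleton}. Each of its nodes is placed at a point of $H$, and several nodes may share a point. The placement is used only in the analysis. We maintain two properties.
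\begin{itemize}[noitemsep]
\item \textbf{(P1)} Adjacent nodes of $S_i$ are within distance $r_i$ in $H$.
\item \textbf{(P2)} Each level-$i$ mark $z$ points to a node of $S_i$ within distance $2r_i$ of $\gamma(z)$ in $H$.
\end{itemize}
The tree $S_0$ is a path with one node for each level-$0$ mark $z$, in order. That node is placed at $\gamma(z)$, and $z$ points to it.

The level-$i$ \emph{anchor} of a vertex $v$ is the node pointed to by the last level-$i$ mark $z\le\tau(v)$. By (P2), every vertex is within distance $3r_i$ of its anchor in $H$.

\paragraph{Processing level $i$.}
\begin{itemize}
\item \textbf{Step 1.} Represent each edge of $X_i$ by the chord between the anchors of its endpoints. Apply Lemma~\ref{lm:shorten} to $S_i$ and these chords, obtaining $a_i$, $Y_i$ and $S_i'$. Add to $H$ the edges represented by $Y_i$.
\item \textbf{Step 2.} Apply Lemma~\ref{lm:level}, with anchors as labels, to the edges with far chords if $k\ge65$, and to all of $X_i$ if $k\le64$. The lemma applies because vertices with the same anchor are within distance $6r_i=6L_i/q$.
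\item \textbf{Step 3.} Apply Lemma~\ref{lm:coarsen} to $S_i'$ to obtain $S_{i+1}$. Redirect each level-$(i+1)$ mark by following the pointers from $S_i$ to $S_i'$ and from $S_i'$ to $S_{i+1}$.
\end{itemize}

\paragraph{Maintaining (P1) and (P2).}
After Step 1, the ends of each chord in $Y_i$ are joined in $H$ by a walk of length at most $L_i+6r_i\le\ell r_i$. Place the inner nodes of its new path evenly along this walk. Now any two adjacent nodes of $S_i+Y_i$ are within distance $r_i$ in $H$. Adjacent nodes of $S_{i+1}$ are therefore within distance $\lambda r_i=r_{i+1}$, which is (P1). A redirected mark $z$ points to a node within distance $(2+33\ell+\lambda)r_i\le2\lambda r_i$ of $\gamma(z)$, which is (P2).

\paragraph{Stretch.}
Step 2 serves every edge of $X_i$, except those with near chords when $k\ge65$. For such an edge $(u,v)$, (P1) and Item (1) of Lemma~\ref{lm:shorten} give
\[
d_H(u,v)\le(64\ell+6)r_i\le129L_i\le(2k-1)L_i.
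\]

\paragraph{Weight.}
Let $\Phi_i=r_i|E(S_i)|$, so that $\Phi_0\le2W$. By Item (3) and Lemma~\ref{lm:coarsen},
\[
0\le\Phi_{i+1}\le\lambda r_i\cdot\frac{|E(S_i)|-\ell a_i}{\lambda}=\Phi_i-2a_iL_i.
\]
Consequently
\begin{equation}\label{eq:pay}
\sum_ia_iL_i\le W\qquad\text{and}\qquad|E(S_i)|\le2n_i.
\end{equation}
In particular, Step 1 adds weight at most $W$ over all levels. Step 2 adds weight $O(L_is_i^{1+1/k})$ at level $i$, where $s_i\le n$ is the number of labels counted in Lemma~\ref{lm:level}.

If $k\ge65$, then $s_i\le64qa_i$ by Item (2). By~\eqref{eq:pay}, the total is $O(qn^{1/k}\sum_ia_iL_i)=O(qn^{1/k}W)$.

If $k\le64$, we use only $s_i\le|E(S_i)|+1\le3n_i$. Since $L_in_i=qW$, \eqref{eq:ni} bounds the total by $O(qWn^{1/k}\sum_i\lambda^{-i/64})=O(qn^{1/k}W)$.

\paragraph{Running time.}
At the outset, scan the vertices in order of $\tau$, and append each incident edge of $X$ to a list for its level. This lists the edge endpoints of every level in tour order, in $O(|X|+n)$ time. Merging the list of level $i$ with the linked list of level-$i$ marks finds all required anchors in $O(|X_i|+n_i)$ time. Steps 1--3 obey the same bound, because $|E(S_i)|\le2n_i$ and $\lambda\le128n_i$. By~\eqref{eq:ni} the total is $O(|X|+n)$. This proves Lemma~\ref{lm:heavy}.\qed

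\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:thm}

In each class, apply Lemma~\ref{lm:sparse} to the light edges and Lemma~\ref{lm:heavy} to the heavy edges. Return $T$ together with all selected edges. This subgraph serves every edge, so by Section~\ref{sec:prelim} its stretch under the original weights is at most $(2k-1)(1+\eps)$.

Fix a class. We select $O(n^{1+1/k})$ light edges. Each weighs at most $qW/n$, so they weigh $O(qn^{1/k}W)$ in total. The selected heavy edges also weigh $O(qn^{1/k}W)$ in total. Each weighs more than $qW/n$, so there are $O(n^{1+1/k})$ of them. Summing over the $\mu$ classes gives sparsity $O(\mu n^{1/k})$ and lightness $O(\mu qn^{1/k})$.

After the preprocessing of Section~\ref{sec:prelim}, we perform $O(m+n\mu)$ elementary steps and \textsc{Union-Find} operations. On a Word RAM these take $O(m+n\mu)$ time, since all unions are along $T$. On a pointer machine each class takes $O(m\alpha(m,n))$ time.\qed

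\subsection{Proof of Lemma~\ref{lm:shorten}}\label{sec:shorten}

We need the following fact, which is proved in Section~\ref{sec:leaves}.

\begin{lemma}\label{lm:leaves}
Let $P$ be a spanning tree of a simple graph $Q$, and suppose that $a>0$ nodes are incident to edges outside $P$. In linear time one can find a spanning tree of $Q$ with at least $a/8+1$ leaves.
\end{lemma}

\paragraph{Cutting $S$ into pieces.}
Put $h=16\ell$. Root $S$ and process its nodes bottom-up. Each node $x$ has an \emph{open subtree}, initially $x$ alone. For each child $y$ in turn, extend it by the edge $(x,y)$ and the final open subtree of $y$. Whenever it reaches $h$ or more edges, declare it a \emph{piece} with \emph{top} $x$, and reset it to $x$ alone. The open subtree left at the root is one more piece, the \emph{root piece}.

An extension joins two subtrees of at most $h-1$ edges each by one edge. So the pieces are subtrees that partition the edges of $S$, and each has at most $2h$ nodes. All but the root piece have at least $h$ edges.

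The \emph{home} of a non-root node is the piece containing the edge to its parent, and the home of the root is the root piece. Join each non-root piece to the home of its top. That home is the root piece or has a strictly higher top, so we obtain a tree $P$ on the pieces. Pieces adjacent in $P$ share a node.

\paragraph{Near and far chords.}
A chord is near if the homes of its ends are equal or adjacent in $P$, and far otherwise. The ends of a near chord are within distance $4h=64\ell$, which is Item (1). Let $a$ be the number of pieces that are home to an end of a far chord. These pieces contain at most $2ha=32\ell a$ nodes, which is Item (2). If $a=0$, we finish by taking $Y=\emptyset$ and $S'=S$, with each node pointing to itself.

\paragraph{Rewiring and pruning.}
Suppose $a>0$. Form a simple graph $Q$ by adding to $P$ an edge between the two homes of each far chord, discarding duplicates. Lemma~\ref{lm:leaves} gives a spanning tree $P'$ of $Q$ with at least $a/8+1$ leaves. For each edge of $P'$ outside $P$, put one corresponding chord into $Y$. These edges form a forest on $a$ pieces, so $|Y|\le a$. Any two pieces adjacent in $P'$ now have a \emph{link} in $S+Y$: either a shared node or a new path of $\ell$ edges.

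Since $P$ has two non-adjacent pieces, there are at least three pieces. The non-leaves of $P'$ therefore form a nonempty subtree, and every leaf is adjacent to one of them. Hence the non-leaf pieces and the links between them form a connected subgraph of $S+Y$. Let $S'$ be a spanning tree of this subgraph. It contains no edge of a leaf piece, and at least $a/8$ leaf pieces have $h$ or more edges. Thus
\[
|E(S')|\le N-ha/8+\ell a=N-\ell a,
\]
which is Item (3).

A node whose home is a non-leaf lies in $S'$ and points to itself. A node whose home is a leaf points to the node at which the link of that leaf meets the neighboring piece. This node lies in $S'$ and is within distance $2h+\ell=33\ell$, which is Item (4).

By Item (3), the new paths have at most $\ell a\le N$ edges in total. Every step above therefore takes linear time.\qed

\subsection{Proof of Lemma~\ref{lm:leaves}}\label{sec:leaves}

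Let $g$ be the number of nodes of degree at least $3$ in $Q$. We first build a spanning tree with at least $g/7+2$ leaves. Define the \emph{excess} of a forest as $\sum_x\max\{\deg(x)-2,0\}$. Adding edges never lowers the excess, and a tree with $f\ge2$ leaves has excess exactly $f-2$.

Scan the nodes once. Whenever an uncovered node has three uncovered neighbors, form a star from it and three such neighbors, and call these four nodes covered. After the scan, each uncovered node of degree at least $3$ has a covered neighbor; attach it to one. The resulting trees contain all $g$ nodes of degree at least $3$.

Each of these trees has depth at most $2$ from the center of its star, and has some number $f\ge3$ of leaves. It therefore has at most $2f+1\le7(f-2)$ nodes. So the forest has excess at least $g/7$. Extend it to a spanning tree of $Q$ by contracting its trees and running a graph search. The result has at least $g/7+2$ leaves.

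Return this tree or $P$, whichever has more leaves, and let $f^*$ be that number of leaves. A node incident to an edge outside $P$ is a leaf of $P$ or has degree at least $3$ in $Q$. Hence $a\le f^*+g\le f^*+7(f^*-2)$, which gives $f^*\ge a/8+1$.\qed

\end{document}
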